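\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Maxima of independent Gaussian processes]{A Short Proof of the Limit Theorem for Maxima of Independent Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kabluchko determined when the pointwise maximum of $n$ independent copies of a zero-mean Gaussian process $X_n$ converges after an affine normalization, and he identified the limits. We give a short, self-contained proof of this theorem in full generality. Instead of conditioning on a large value of one coordinate, we condition on the regression residuals. The exceedance events then become nested, and the limit follows from the one-dimensional normal tail and Scheff\'e's lemma.
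\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $T$ be any set. For each $n\in\N$, consider a zero-mean Gaussian process $\{X_n(t),t\in T\}$ with covariance $r_n$ and variance $\sigma_n^2(t)=r_n(t,t)>0$. Take independent copies $X_{1n},\ldots,X_{nn}$ of it, and put
\begin{equation}\label{eq:Mn}
M_n(t)=\max_{i=1,\ldots,n}X_{in}(t).
\end{equation}

\begin{problem}\label{prob:main}
When are there constants $a_n>0$ and $b_n$ such that $a_n(M_n-b_n)$ has a nondegenerate limit, and what is the limit?
\end{problem}

All processes are real-valued, and convergence refers to finite-dimensional distributions. A process is \emph{nondegenerate} if at least one of its coordinates is not a.s.\ constant.

Brown and Resnick~\cite{BR} found the limit for Brownian motions, H\"usler and Reiss~\cite{HR} for unit-variance vectors, and Kabluchko, Schlather and de Haan~\cite{KSH} for a class of rescaled fields on $\R^d$. The complete solution of Problem~\ref{prob:main} is due to Kabluchko~\cite[Theorem~3.2]{K}. It is restated as Theorem~\ref{theo:main} below, and our purpose is to give it a simpler proof. We do not treat the companion result of~\cite{K} on minima.

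The proofs of convergence in~\cite{HR,KSH,K}, and the later treatment in~\cite[Section~6]{DE}, condition on the value of one coordinate. One finds the limit of the conditioned process and integrates it against a density that approaches the non-integrable function $e^{-y}$. This interchange needs a separate domination estimate, which is omitted in~\cite{K}. To reach the full theorem, \cite{K} also uses Slepian's inequality, the bivariate formula of~\cite{HR}, a lemma of~\cite{KSH}, and a Laplace transform computation. The last of these has since been replaced by a short change of measure; see Hashorva~\cite[Section~1]{H} and Dieker and Mikosch~\cite{DM}.

We integrate in the opposite order. Regress finitely many coordinates on the first one, $\xi$, and let $R$ be the vector of residuals. Given $R$, the event $A_j$ that the $j$th coordinate is large confines $\xi$ to a half-line. A union of such half-lines is the largest of them, so that
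\begin{equation}\label{eq:idea}
\P\Big[\bigcup_j A_j\Big]=\E\max_j\P[A_j\mid R].
\end{equation}
The right-hand side already has the form of the exponent of the limit law. No dominating function has to be found, because the mean of the $j$th term is known exactly: it is $\P[A_j]$. Beyond~\eqref{eq:idea}, the proof needs only the normal tail asymptotics, Scheff\'e's lemma and basic facts on weak convergence. It uses no result of the papers cited above.

Several ingredients are borrowed. Integrating out a common factor first is the idea behind Breiman's lemma~\cite{B}. Ho and Dombry~\cite[Section~2]{HD} use that lemma to obtain the H\"usler--Reiss law from a fixed heavy-tailed factor; we have not seen the idea applied to the Gaussian triangular array itself. Formula~\eqref{eq:bumps} is the change of measure of~\cite{DM,H}, written in the form of Smith's storm model~\cite{Sm}. Bounding a joint exceedance by the tail of a sum is a standard route to Sibuya's theorem~\cite{Si}. The necessity part follows the plan of~\cite{K}, with the subsequence argument of~\cite[Lemma~21]{KSH}.

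Section~\ref{sec:kernels} collects what we need on negative-definite kernels and states Theorem~\ref{theo:inv}, which makes the limiting processes well defined. Problem~\ref{prob:main} is solved in Section~\ref{sec:max}, and Theorem~\ref{theo:inv} is proved in Section~\ref{sec:proof_inv}.

\section{Kernels and lognormal maxima}\label{sec:kernels}
\subsection{Negative-definite kernels}
A symmetric kernel $\Gamma:T\times T\to[0,\infty)$ that vanishes on the diagonal is \emph{negative definite} if $\sum_{i,j}a_ia_j\Gamma(t_i,t_j)\le0$ whenever $\sum_i a_i=0$. The \emph{incremental variance} $\Var(W(t_1)-W(t_2))$ of a zero-mean Gaussian process $W$ is such a kernel, since the sum then equals $-2\Var\sum_i a_iW(t_i)$. Every negative-definite kernel arises in this way. Indeed, fix $s\in T$. Adding the point $s$ with weight $-\sum_i a_i$ shows that $\frac12(\Gamma(t_1,s)+\Gamma(t_2,s)-\Gamma(t_1,t_2))$ is a covariance function, and its incremental variance is $\Gamma$.

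\begin{definition}[see \cite{K}]
A kernel $\Gamma:T\times T\to[0,\infty]$ is \emph{negative definite in the extended sense} if $\Gamma(t_1,t_2)<\infty$ is an equivalence relation on $T$ and $\Gamma$ is negative definite on each of its classes.
\end{definition}

\begin{proposition}\label{prop:nd}
If incremental variances $\gamma_n$ converge pointwise to a kernel $\Gamma$ with values in $[0,\infty]$, then $\Gamma$ is negative definite in the extended sense.
\end{proposition}
\begin{proof}
Each $\sqrt{\gamma_n}$ is an $L^2$-distance. Hence $\sqrt\Gamma$ is symmetric, vanishes on the diagonal and satisfies the triangle inequality, so its finiteness is an equivalence relation. Within a class, the inequalities defining negative definiteness pass to the limit.
\end{proof}

\subsection{An expected maximum of lognormal variables}
Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{theo:inv}
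Let $(W_1,\ldots,W_k)$ be a zero-mean Gaussian vector and $y_1,\ldots,y_k\in\R$. Then
\begin{equation}\label{eq:V}
V=\E\max_{j=1,\ldots,k}\exp\big(W_j-\tfrac12\Var W_j-y_j\big)
\end{equation}
depends on the law of the vector only through the numbers $\Gamma_{ij}=\Var(W_i-W_j)$. If $k=2$ and $y_1=y_2=0$, then $V=2\Phi(\sqrt{\Gamma_{12}}/2)$.
\end{theorem}

\section{Maxima of independent Gaussian processes}\label{sec:max}
\subsection{Construction of limiting processes}\label{sec:constr}
Let $\Gamma$ be negative definite on $T$, and let $W$ be any zero-mean Gaussian process with incremental variance $\Gamma$. Mark the points $U_i$ of a Poisson process on $\R$ of intensity $e^{-u}du$ with independent copies $W_i$ of $W$, and set
\[
M_\Gamma(t)=\max_{i\in\N}\big(U_i+W_i(t)-\tfrac12\Var W(t)\big).
\]
Fix $t_1,\ldots,t_k\in T$ and $y_1,\ldots,y_k\in\R$. The number of indices $i$ with
\[
U_i>\min_j\big(y_j-W_i(t_j)+\tfrac12\Var W(t_j)\big)
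\]
is Poisson. Since $\int_x^\infty e^{-u}du=e^{-x}$, its mean is the quantity $V$ of~\eqref{eq:V} for the vector $(W(t_j))_{j\le k}$. Therefore
\begin{equation}\label{eq:fdd}
\P[M_\Gamma(t_j)\le y_j,\ j=1,\ldots,k]=e^{-V}.
\end{equation}
By Theorem~\ref{theo:inv}, the law of $M_\Gamma$ does not depend on the choice of $W$. Its margins have the Gumbel distribution function $\exp(-e^{-y})$.

If $\Gamma$ is negative definite in the extended sense, carry out this construction independently on each class. Then~\eqref{eq:fdd} holds with $V$ equal to the sum of the contributions~\eqref{eq:V} of the classes. For every value of $\Gamma(t_1,t_2)$ in $[0,\infty]$ we obtain, with $\Phi(\infty)=1$,
\begin{equation}\label{eq:two}
\P[M_\Gamma(t_1)\le0,\ M_\Gamma(t_2)\le0]=\exp\Big(-2\Phi\big(\tfrac12\sqrt{\Gamma(t_1,t_2)}\big)\Big).
\end{equation}

\subsection{Sufficient conditions for convergence}
Fix a sequence $u_n>0$ such that
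\begin{equation}\label{eq:un}
\sqrt{2\pi}\,u_ne^{u_n^2/2}\sim n,\qquad n\to\infty;
\end{equation}
in particular, $u_n^2\sim2\log n$. Put $\Psi_n(x)=n(1-\Phi(u_n+x/u_n))$. The relation $1-\Phi(z)\sim e^{-z^2/2}/(\sqrt{2\pi}z)$ as $z\to\infty$ gives
\begin{equation}\label{eq:tail}
\Psi_n(x_n)\to e^{-x}\quad\text{whenever }x_n\to x\in(-\infty,\infty],
\end{equation}
where the case $x=\infty$ follows from the finite case by monotonicity.

Let $Z_n(t)=X_n(t)/\sigma_n(t)$, let $\rho_n$ be the covariance function of $Z_n$, and define
\[
G_n(t)=u_n\Big(\frac{M_n(t)}{\sigma_n(t)}-u_n\Big),\qquad
\gamma_n(t_1,t_2)=2u_n^2\big(1-\rho_n(t_1,t_2)\big).
\]
Thus $\gamma_n$ is the incremental variance of $u_nZ_n$.

\begin{theorem}\label{theo:suff}
If $\gamma_n$ converges pointwise to a kernel $\Gamma$ with values in $[0,\infty]$, then $G_n$ converges to $M_\Gamma$. The same holds along any subsequence.
\end{theorem}
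\begin{proof}
The process $M_\Gamma$ is defined by Proposition~\ref{prop:nd}. Let $n$ run through the given sequence. Fix $t_1,\ldots,t_k$ and $y_1,\ldots,y_k$, and put $A_j=\{Z_n(t_j)>u_n+y_j/u_n\}$. We have
\[
\P[G_n(t_j)\le y_j,\ j=1,\ldots,k]=\big(1-\P[A_1\cup\dots\cup A_k]\big)^n,
\]
so by~\eqref{eq:fdd} it is enough to show that $n\P[A_1\cup\dots\cup A_k]\to V$.

\smallskip
\textsc{Step 1: one class.} Assume that all $\Gamma(t_i,t_j)$ are finite. Let $\xi=Z_n(t_1)$ and $\rho_{nj}=\rho_n(t_j,t_1)$. Then $\rho_{nj}\to1$, and we take $n$ so large that all $\rho_{nj}$ are positive. Write
\[
Z_n(t_j)=\rho_{nj}\xi+R_{nj}/u_n.
\]
The Gaussian vector $R_n=(R_{nj})_{j\le k}$ is independent of $\xi$. Its covariance matrix $C_n$ has the entries
\[
u_n^2\big(\rho_n(t_i,t_j)-\rho_{ni}\rho_{nj}\big)\to
C_{ij}:=\tfrac12\big(\Gamma(t_i,t_1)+\Gamma(t_j,t_1)-\Gamma(t_i,t_j)\big).
\]
We may realize $R_n$ as $C_n^{1/2}N$, with one standard normal vector $N$ for all $n$. The square root is continuous on positive semidefinite matrices, so $R_n\to W:=C^{1/2}N$ pointwise. Here $\Var(W_i-W_j)=\Gamma(t_i,t_j)$ and $\Var W_j=\Gamma(t_j,t_1)$.

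Solving the inequality that defines $A_j$ for $\xi$ gives
\[
A_j=\{\xi>u_n+x_{nj}/u_n\},\qquad
x_{nj}=\frac{y_j-R_{nj}+\frac12\gamma_n(t_j,t_1)}{\rho_{nj}}.
\]
Given $R_n$, these events are nested. Hence, with $\zeta_{nj}=\Psi_n(x_{nj})=n\P[A_j\mid R_n]$,
\[
n\P[A_1\cup\dots\cup A_k]=\E\max_j\zeta_{nj}.
\]
Two applications of~\eqref{eq:tail} yield
\[
\zeta_{nj}\to\zeta_j:=e^{W_j-\frac12\Var W_j-y_j}\ \text{ pointwise},\qquad
\E\zeta_{nj}=\Psi_n(y_j)\to e^{-y_j}=\E\zeta_j .
\]
By Scheff\'e's lemma, nonnegative variables that converge pointwise, and whose means converge to the finite mean of the limit, converge in $L^1$. Thus
\[
\big|\E\max_j\zeta_{nj}-\E\max_j\zeta_j\big|\le\sum_j\E|\zeta_{nj}-\zeta_j|\to0,
\]
and $\E\max_j\zeta_j=V$ by Theorem~\ref{theo:inv}.

\smallskip
\textsc{Step 2: several classes.} By Step~1 and Bonferroni's inequality, it remains to show that $n\P[A_i\cap A_j]\to0$ if $g_n:=\gamma_n(t_i,t_j)\to\infty$. Put $y=(y_i+y_j)/2$ and $z=u_n+y/u_n$, so that $z\ge u_n/2$ for large $n$. On $A_i\cap A_j$, the average of $Z_n(t_i)$ and $Z_n(t_j)$ exceeds $z$. This average has the law of $\tau\xi$, where $\xi$ is standard normal, $\tau\in[0,1]$ and $1-\tau^2=g_n/(4u_n^2)$. In particular, $1-\tau\ge g_n/(8u_n^2)$. If $\tau\xi>z$, then $\xi>z$, and hence
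\[
\xi=\tau\xi+(1-\tau)\xi>z+g_n/(16u_n).
\]
Therefore $n\P[A_i\cap A_j]\le\Psi_n(y+g_n/16)$, which tends to $0$ by~\eqref{eq:tail}.
\end{proof}

\subsection{Necessary and sufficient conditions for convergence}
We can now answer Problem~\ref{prob:main}.

\begin{theorem}[Kabluchko \cite{K}]\label{theo:main}
Let $M_n$ be as in~\eqref{eq:Mn}.
\begin{enumerate}
\item There are $a_n>0$ and $b_n$ for which $a_n(M_n-b_n)$ converges to a nondegenerate process if and only if both of the following limits exist for all $t_1,t_2\in T$:
\begin{align}
\Gamma(t_1,t_2)&=\lim_{n\to\infty}4\log n\cdot\Big(1-\frac{r_n(t_1,t_2)}{\sigma_n(t_1)\sigma_n(t_2)}\Big)\in[0,\infty],\tag{a}\label{eq:a}\\
\kappa(t_1,t_2)&=\lim_{n\to\infty}2\log n\cdot\Big(1-\frac{\sigma_n(t_1)}{\sigma_n(t_2)}\Big)\in\R.\tag{b}\label{eq:b}
\end{align}
\item Under~\eqref{eq:a}, the kernel $\Gamma$ is negative definite in the extended sense.
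\item Under~\eqref{eq:a} and~\eqref{eq:b}, fix $t_0\in T$ and take $a_n=u_n/\sigma_n(t_0)$ and $b_n=\sigma_n(t_0)u_n$, with $u_n$ as in~\eqref{eq:un}. Then $a_n(M_n-b_n)$ converges to $\{M_\Gamma(t)+\kappa(t_0,t),\,t\in T\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\kappa_n(t_1,t_2)=u_n^2(1-\sigma_n(t_1)/\sigma_n(t_2))$. Since $u_n^2\sim2\log n$, conditions~\eqref{eq:a} and~\eqref{eq:b} say that $\gamma_n\to\Gamma$ and $\kappa_n\to\kappa$. So part~2 is Proposition~\ref{prop:nd}. For any $a_n>0$ and $b_n$ we have
\begin{equation}\label{eq:affine}
a_n(M_n(t)-b_n)=c_n(t)G_n(t)+d_n(t),
\end{equation}
where $c_n(t)=a_n\sigma_n(t)/u_n$ and $d_n(t)=u_n^2c_n(t)-a_nb_n$. These coefficients satisfy
\begin{equation}\label{eq:cd}
d_n(t_2)-d_n(t_1)=u_n^2\big(c_n(t_2)-c_n(t_1)\big)=c_n(t_2)\kappa_n(t_1,t_2).
\end{equation}

\emph{Sufficiency.} With the constants of part~3, condition~\eqref{eq:b} gives $c_n(t)=\sigma_n(t)/\sigma_n(t_0)\to1$. Also $d_n(t_0)=0$, so $d_n(t)\to\kappa(t_0,t)$ by~\eqref{eq:cd}. Theorem~\ref{theo:suff} and~\eqref{eq:affine} now prove part~3, and with it the ``if'' statement of part~1.

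\emph{Necessity of~\eqref{eq:b}.} Suppose that~\eqref{eq:affine} converges to a nondegenerate process $M$, and fix $t$. By~\eqref{eq:tail}, $G_n(t)$ converges to a Gumbel variable $G$, so its $p$-quantile $q_n(p)$ tends to $-\log(-\log p)$. The $p$-quantile of~\eqref{eq:affine} is $c_n(t)q_n(p)+d_n(t)$, and it has a finite limit for all but countably many $p\in(0,1)$. (Weak convergence implies convergence of the quantile functions at the continuity points of the limiting one~\cite[Lemma~21.2]{V}.) Taking two such values of $p$, we find that
\[
c_n(t)\to c(t)\in[0,\infty),\qquad d_n(t)\to d(t)\in\R .
\]
In particular, $M(t)$ has the law of $c(t)G+d(t)$. Since $u_n\to\infty$, the first equality in~\eqref{eq:cd} forces $c(t)$ to be a constant $c$, and $c>0$ because $M$ is nondegenerate. Then~\eqref{eq:cd} gives $\kappa_n(t_1,t_2)\to(d(t_2)-d(t_1))/c$.

\emph{Necessity of~\eqref{eq:a}.} It follows from~\eqref{eq:affine} that $G_n$ converges to $(M-d)/c$, whose margins are Gumbel and hence atomless. So $\P[G_n(t_1)\le0,\,G_n(t_2)\le0]$ has a limit $\ell$. Let $g\in[0,\infty]$ be any subsequential limit of $\gamma_n(t_1,t_2)$. Theorem~\ref{theo:suff} on the set $\{t_1,t_2\}$ and~\eqref{eq:two} give $\ell=\exp(-2\Phi(\sqrt g/2))$. This equation determines $g$. As $[0,\infty]$ is compact, $\gamma_n(t_1,t_2)$ converges.
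\end{proof}

\section{Proof of Theorem~\ref{theo:inv}}\label{sec:proof_inv}
Realize $W_j$ as $\langle v_j,N\rangle$, where $v_1,\ldots,v_k\in\R^k$ and $N$ has the standard normal density $\varphi$ on $\R^k$. Then $\Var W_j=|v_j|^2$ and $\Gamma_{ij}=|v_i-v_j|^2$. Since $e^{\langle v,x\rangle-|v|^2/2}\varphi(x)=\varphi(x-v)$, we have
\begin{equation}\label{eq:bumps}
V=\int_{\R^k}\max_{j=1,\ldots,k}e^{-y_j}\varphi(x-v_j)\,dx .
\end{equation}
This integral does not change when one isometry of $\R^k$ is applied to all the $v_j$. The distances $|v_i-v_j|$ determine the Gram matrix of the vectors $v_j-v_1$, and hence determine $(v_1,\ldots,v_k)$ up to an isometry. This proves the first claim. For $k=2$ and $y_1=y_2=0$, split~\eqref{eq:bumps} along the perpendicular bisector of $v_1$ and $v_2$ (any line through $v_1$ if they coincide). Each half contributes $\Phi(|v_1-v_2|/2)$.
\hfill$\Box$

\begin{remark}
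Theorem~\ref{theo:main} does not need the point process version of this invariance, \cite[Theorem~2.1]{K}, but the same picture gives it. The finite-dimensional intensity there is the image of $e^{-\lambda u}\varphi(x)\,du\,dx$ under the map
\[
(u,x)\mapsto\big(u+\langle v_j,x\rangle-\lambda|v_j|^2/2\big)_{j\le k}.
\]
It is clearly unchanged by orthogonal maps of the $v_j$. Translating all $v_j$ by $w$ amounts to the substitution $(u,x)\mapsto(u+\langle w,x\rangle-\lambda|w|^2/2,\ x-\lambda w)$, which preserves $e^{-\lambda u}\varphi(x)\,du\,dx$.
\end{remark}

\end{document}
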